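\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{propK}{Proposition A.1}
\newtheorem*{propBr}{Proposition A.2}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Killing spinors of higher spin in dimensions four and above}
\author{Claude}
\date{Autonomous unpublished manuscript}

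\begin{document}
\maketitle

\begin{abstract}
Homma, Imada and Ohno introduced Killing spinors of spin $j+\frac12$ and left open whether there are examples with $j\ge1$ and nonzero Killing number in dimension $n\ge4$. We prove that there are none, even locally. This follows from a result on all equations $\nabla_X\ph=\mu\,\pi(X)\ph$, where $\ph$ is a section of the bundle associated with a representation of $\Spin(n)$, the map $\pi$ is an equivariant skew-Hermitian multiplication by tangent vectors and $\mu\in\C$. If such an equation has one non-parallel solution on one manifold, then the representation spanned by this solution extends to $\Spin(n+1)$ and the solution is parallel on the Riemannian or Lorentzian cone. We also determine the manifolds that carry such solutions.
\end{abstract}

\noindent{\small{\it Mathematics Subject Classification} (2020): 53C27, 53C25, 53C29.}

\noindent{\small{\it Keywords}: Higher spin Killing spinors, cone construction, holonomy, doubly warped product.}

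\section{Introduction}

A Killing spinor on a Riemannian spin manifold $(M^n,g)$ is a solution of $\nabla_X\psi=\mu X\cdot\psi$ with a constant $\mu\in\C$. For real $\mu\ne0$, B\"ar \cite{Baer} identified these spinors with parallel spinors on the cone over $M$ and deduced their classification. Baum \cite{Baum} treated imaginary $\mu$, and Moroianu \cite{Mor} the real case on $\Spin^c$ manifolds. The cone is known to govern several other equations of the same shape: those of Obata and Gallot for functions \cite{Gallot}, special Killing forms \cite{Semm} and special Killing spinor-valued forms \cite{SZ}. Each of them is modelled on an equation that can be solved on the round sphere.

Our starting point is an equation for which no such model exists. Let $W_j$ be the representation of $\Spin(n)$ with highest weight $(j+\frac12,\frac12,\dots,\frac12)$ if $n$ is odd, and the sum of the two representations with highest weights $(j+\frac12,\frac12,\dots,\pm\frac12)$ if $n$ is even. Denote the associated bundle by $S_j$. Thus $S_0$ is the spinor bundle, and Rarita--Schwinger fields are sections of $S_1$. Tangent vectors act on $S_j$ through the Clifford homomorphism $p_j$, which is nonzero, equivariant and skew-Hermitian \cite[Sec.~2]{HIO}. Homma, Imada and Ohno \cite{HIO} call a section $\ph\not\equiv0$ of $S_j$ a \emph{Killing spinor of spin $j+\frac12$} with Killing number $\mu\in\C$ if
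\begin{equation}\label{eq:hs}
\nabla_X\ph=\mu\,p_j(X)\ph\qquad\text{for all }X\in TM.
\end{equation}

For $n=3$ they prove that (\ref{eq:hs}) forces constant curvature, and they construct the solutions on $\mathbb S^3$ and $\mathbb H^3$. For $n\ge4$, $j\ge1$ and $\mu\ne0$ they exclude solutions on spaces of constant curvature, and they state as an open problem whether any manifold carries one \cite[Sec.~3]{HIO}. We know of no further result in these dimensions. The difficulty is that the Weyl tensor acts on the tensor indices of $\ph$ and is not removed by the usual Clifford contraction. It might therefore compensate for the obstruction found in constant curvature. We show that this never happens.

\begin{thmA}
Let $n\ge4$ and $j\ge1$. Every Killing spinor of spin $j+\frac12$ on a connected Riemannian spin manifold of dimension $n$ has Killing number zero, that is, it is parallel.
\end{thmA}

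No completeness is required, and the statement holds in every signature, see Remark~\ref{r:sign}.

The proof works in a wider setting. A \emph{Killing datum} $(V,\rho,\pi)$ consists of a finite-dimensional unitary representation $\rho$ of $\Spin(n)$ on $V$, which may be reducible, and an equivariant linear map $\pi\colon\R^n\to\mathfrak u(V)$. A \emph{Killing section} is a section $\ph\not\equiv0$ of the associated bundle such that
\begin{equation}\label{eq:ks}
\nabla_X\ph=\mu\,\pi(X)\ph+a(X)\ph
\end{equation}
for a constant $\mu\in\C\setminus\{0\}$ and a complex one-form $a$. The main case is $a=0$. The extra term is the local expression of a twist by a line bundle, so it covers $\Spin^c$ structures. We call $\ph$ \emph{essential} if $\pi(X)\ph\ne0$ for some tangent vector $X$. For $a=0$ this means that $\ph$ is not parallel. Finally, $V_\ph\subset V$ denotes the span of the values of $\ph$, taken in all frames at all points.

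\begin{thmB}
Let $\ph$ be an essential Killing section on a connected Riemannian manifold of dimension $n\ge3$. Then there is a constant $c>0$ such that
\[
[\pi(X),\pi(Y)]=c\,\rho(X\wedge Y)\qquad\text{on }V_\ph
\]
for all $X,Y\in\R^n$. Thus $V_\ph$ is a representation of $\Spin(n+1)$. Moreover, $\mu^2$ is real. If $g$ is scaled so that $\kappa:=c\mu^2=\pm1$, then $\ph$ spans a parallel line on the cone $(\R_+\times M,\ \kappa\,dr^2+r^2g)$, and it is parallel there if $a=0$.
\end{thmB}

So the cone construction accounts for all equations of the form (\ref{eq:ks}) that have essential solutions. Together with known results on the holonomy of cones, this determines the geometry.

\begin{thmC}
Let $(M^n,g)$, $n\ge3$, be simply connected and carry an essential Killing section. After rescaling $g$, the following holds.
\begin{enumerate}
\item If $\mu$ is real, then $M$ is Sasakian, or a strictly nearly K\"ahler $6$-manifold, or a nearly parallel $\mathrm G_2$-manifold, or $g=dt^2+\cos^2t\,g_1+\sin^2t\,g_2$ near each point of a dense open set. If $M$ is complete, the last alternative can be replaced by the round sphere.
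\item If $\mu$ is imaginary, then $g=dt^2+\cosh^2t\,g_1+\sinh^2t\,g_2$ or $g=dt^2+e^{2t}g_1$ near each point of a dense open set.
\end{enumerate}
Here $g_1,g_2$ are arbitrary Riemannian metrics on factors that may have dimension zero. Conversely, each of these geometries carries an essential Killing section with $a=0$ for a suitable Killing datum.
\end{thmC}

We start from an integrability condition, as in the work of Ginoux, Habib and Kath on skew Killing spinors in dimension four. In the proof of \cite[Prop.~5.1]{GHK} they use the integrability condition to express the Riemann tensor by the data of the spinor. The pair symmetry of that tensor then turns into equations on these data. In our situation the section does not determine the curvature, but pair symmetry still eliminates it. This gives a cubic equation for $\ph$ with constant coefficients (Section~\ref{s:int}). In Section~\ref{s:alg} we read this equation as the vanishing of a bivector along an orbit of the Lie algebra generated by $\rho$ and $\pi$. Kostant's decomposition of the second exterior power of a semisimple Lie algebra \cite{Kostant} then shows that the bivector is zero. Theorems B and C are proved in Section~\ref{s:cone}, and Theorem A in Section~\ref{s:hs}, where we also treat all irreducible bundles. The two results from representation theory that we quote are stated in the appendix.

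\section{General integrability conditions for Killing sections}\label{s:int}

We first fix conventions. Throughout, $M$ is connected, oriented and of dimension $n\ge3$. It carries a spin structure unless $\rho$ descends to $\SO(n)$. We identify $\Lambda^2\R^n$ with $\so(n)$ by
\[
(X\wedge Y)Z=\la X,Z\ra Y-\la Y,Z\ra X
\]
and write $(\omega_k)$ for the orthonormal basis $(e_i\wedge e_l)_{i<l}$. The curvature is $R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. By pair symmetry, $R(X\wedge Y):=R_{X,Y}$ defines a symmetric endomorphism $R$ of $\so(n)$ in every orthonormal frame.

Let $(V,\rho,\pi)$ be a Killing datum. We also write $\rho$ for the representation of $\so(n)$. The curvature of the associated bundle is $\rho(R_{X,Y})$. Define a linear map $P\colon\so(n)\to\mathfrak u(V)$ by
\[
P(X\wedge Y):=[\pi(X),\pi(Y)].
\]
Equivariance of $\pi$ gives
\begin{equation}\label{eq:equiv}
[\rho(\omega),\pi(X)]=\pi(\omega X),\qquad [\rho(\omega),P(\omega')]=P([\omega,\omega']).
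\end{equation}
It also implies that $\pi$ defines a parallel bundle map on $M$.

\begin{prop}\label{p:int}
Every solution $\ph$ of {\rm(\ref{eq:ks})} satisfies the following identities, where the exterior products in the second one are taken in the complex vector space $V$.
\begin{enumerate}
\item $\rho(R\omega)\ph=-\mu^2P(\omega)\ph+da(\omega)\,\ph$ for all $\omega\in\so(n)$.
\item $\sum_k\ph\wedge\rho(\omega_k)\ph\wedge P(\omega_k)\ph=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The section $\ph$ is parallel for the connection $\nabla-\mu\pi-a$. Since $\pi$ is parallel and $a$ acts by scalars, the curvature of this connection is
\[
\rho(R_{X,Y})+\mu^2[\pi(X),\pi(Y)]-da(X,Y).
\]
This proves the first identity. Put $\omega=\omega_k$ in it, multiply by $\ph\wedge\rho(\omega_k)\ph$ and sum over $k$. The term containing $da$ drops out, and we obtain
\[
-\mu^2\sum_k\ph\wedge\rho(\omega_k)\ph\wedge P(\omega_k)\ph
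=\sum_{k,l}\la R\omega_k,\omega_l\ra\ \ph\wedge\rho(\omega_k)\ph\wedge\rho(\omega_l)\ph .
\]
The right-hand side vanishes because $R$ is symmetric. As $\mu\neq0$, the second identity follows.
\end{proof}

\section{The Lie algebra $\g$ and the bivector $b$}\label{s:alg}

Let $\ph$ be a Killing section. We regard it as an equivariant map $\ph\colon\mathcal P\to V$, where $\mathcal P$ is the spin structure or the bundle of oriented orthonormal frames. Then $V_\ph$ is the complex span of $\ph(\mathcal P)$. Let $B_X$ be the standard horizontal vector field on $\mathcal P$ given by $X\in\R^n$, and let $\omega^*$ be the fundamental vector field of $\omega\in\so(n)$. Equation (\ref{eq:ks}) and the equivariance of $\ph$ read
\begin{equation}\label{eq:frame}
B_X\ph=\mu\,\pi(X)\ph+a_X\ph,\qquad \omega^*\ph=-\rho(\omega)\ph,
\end{equation}
with a complex function $a_X$ on $\mathcal P$. The derivatives of $\ph$ take values in $V_\ph$. Hence $V_\ph$ is invariant under $\rho$ and $\pi$, and $\ph$ is essential if and only if $\pi\neq0$ on $V_\ph$.

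For the rest of this section we assume that $\ph$ is essential, and we replace $V$ by $V_\ph$. Let $\g_0\subset\mathfrak u(V)$ be the real Lie algebra generated by $\rho(\so(n))$ and $\pi(\R^n)$. Its complexification is $\g=\g_0\oplus i\g_0\subset\mathfrak{gl}(V)$. We define
\[
b:=\sum_k\rho(\omega_k)\wedge P(\omega_k)\ \in\ \Lambda^2\g_0 .
\]

\begin{lem}\label{l:basic}
These objects have the following properties.
\begin{enumerate}
\item The linear maps $\pi$ and $\rho\colon\so(n)\to\mathfrak u(V)$ are injective.
\item The Lie algebra $\g$ is semisimple, and $\g_0$ is a compact real form of it.
\item The bivector $b$ lies in the kernel of the bracket $\Lambda^2\g\to\g$.
\item In any decomposition of $V$ into irreducible $\g$-modules, no component of $\ph$ has a zero.
\item The span $N\subset\Sym^3V$ of the cubes $\ph(p)^3$, $p\in\mathcal P$, is a $\g$-submodule.
\end{enumerate}
\end{lem}

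\begin{proof}
The kernel of $\pi$ is a proper $\so(n)$-invariant subspace of $\R^n$, so it is zero. If $\rho(\omega)=0$, then $\pi(\omega X)=0$ for all $X$ by (\ref{eq:equiv}), hence $\omega=0$. This is the first claim.

As a subalgebra of $\mathfrak u(V)$, the Lie algebra $\g_0$ is compact. Since $n\ge3$, all its generators lie in $[\g_0,\g_0]$, so it is semisimple. The third claim follows from $[\rho(\omega_k),P(\omega_k)]=P([\omega_k,\omega_k])=0$.

The projections of a decomposition into $\g$-modules commute with $\rho$ and $\pi$. Each component of $\ph$ is therefore parallel for $\nabla-\mu\pi-a$. It does not vanish identically because the values of $\ph$ span $V$. Hence it has no zero.

Finally, the derivatives of the function $\ph^3$ take values in $N$. By (\ref{eq:frame}) they are
\[
B_X(\ph^3)=\mu\,\pi(X)\cdot\ph^3+3a_X\ph^3,\qquad \omega^*(\ph^3)=-\rho(\omega)\cdot\ph^3 ,
\]
where the dot is the action of $\g$ on $\Sym^3V$. So the generators of $\g$ preserve $N$.
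\end{proof}

Every $s=\sum_kA_k\wedge B_k\in\Lambda^2\g$ defines a linear map
\[
\hat s\colon\Sym^3V\to\Lambda^3V,\qquad \hat s(\psi^3)=\sum_k\psi\wedge A_k\psi\wedge B_k\psi ,
\]
and the assignment $s\mapsto\hat s$ is $\g$-equivariant. Proposition~\ref{p:int} says that $\hat b$ vanishes on $N$. The next statement is purely algebraic.

\begin{prop}\label{p:alg}
Let $\g\subset\mathfrak{gl}(V)$ be a complex semisimple Lie algebra with compact real form $\g_0$. Fix a decomposition of $V$ into irreducible modules, and let $\psi\in V$ have a nonzero component in each of them. Let $s\in\Lambda^2\g_0$ lie in the kernel of the bracket. If $\hat s$ vanishes on a submodule $N\subset\Sym^3V$ containing $\psi^3$, then $s=0$.
\end{prop}

\begin{proof}
We use the notation of the appendix: $\g_i$ are the simple ideals, $\theta_i$ their highest roots, $F_\beta$ is a root vector for $-\beta$, and $\mathcal K\subset\Lambda^2\g$ is the kernel of the bracket. The set
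\[
I:=\{u\in\mathcal K\mid \hat u(N)=0\}
\]
is a submodule. So is its conjugate $\bar I$ with respect to $\Lambda^2\g_0$, and $s\in I\cap\bar I$. We show that $I\cap\bar I=0$. Since $\mathcal K$ is multiplicity-free, it suffices to exclude each irreducible summand listed in Proposition~A.1.

We begin with an observation. Let $V'$ be one of the summands of $V$, let $q\colon V\to V'$ be the projection, and let $v\in V'$ be a highest weight vector, of weight $\lambda$. Then
\begin{equation}\label{eq:top}
\hat u(v^3)=0\qquad\text{for all }u\in I.
\end{equation}
Indeed, $\hat u\circ\Sym^3q=\Lambda^3q\circ\hat u$, so $\hat u$ vanishes on the submodule $N':=(\Sym^3q)(N)$. Let $G$ be the connected subgroup of $\mathrm{GL}(V)$ with Lie algebra $\g$. The $G$-orbit of $q\psi\neq0$ spans $V'$, so it contains a vector $w$ whose component of weight $\lambda$ is nonzero. We have $w^3\in N'$, and the component of $w^3$ of weight $3\lambda$ is a nonzero multiple of $v^3$. As $N'$ is the sum of its weight spaces, it contains $v^3$. This proves (\ref{eq:top}).

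Recall that, for a positive root $\beta$, the vector $F_\beta v$ is nonzero if and only if $\la\lambda,\beta\ra>0$. In particular, $F_{\theta_i}v\ne0$ whenever $\g_i$ acts nontrivially on $V'$. Each $\g_i$ acts nontrivially on at least one summand.

\smallskip
\emph{Summands contained in $\Lambda^2\g_i$.} Suppose that $F_{\theta_i}\wedge F_{\theta_i-\alpha}\in I\cap\bar I$ for a simple root $\alpha$ as in Proposition~A.1. Choose $V'$ on which $\g_i$ acts nontrivially. By (\ref{eq:top}),
\[
v\wedge F_{\theta_i}v\wedge F_{\theta_i-\alpha}v=0 .
\]
The three factors lie in different weight spaces and the first two are nonzero. Hence the third one vanishes, that is,
\begin{equation}\label{eq:orth}
\la\lambda,\theta_i-\alpha\ra=0 .
\end{equation}
If $\g_i$ is not of type $A$, every simple root of $\g_i$ occurs in $\theta_i-\alpha$. If $\g_i$ is of type $A_l$ with $l\ge2$, there are two summands, for $\alpha=\alpha_1$ and $\alpha=\alpha_l$, and they are dual to each other. Conjugation with respect to a compact form maps a submodule to one isomorphic to its dual, so it interchanges the two. Thus both lie in $I\cap\bar I$, and (\ref{eq:orth}) holds for $\alpha_1$ and for $\alpha_l$. Every simple root of $\g_i$ occurs in $\theta_i-\alpha_1$ or in $\theta_i-\alpha_l$. In both cases the dominant weight $\lambda$ is orthogonal to all simple roots of $\g_i$. This contradicts the choice of $V'$.

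\smallskip
\emph{Mixed summands.} Suppose that $\g_i\wedge\g_h\subset I$ with $i\ne h$. If both ideals act nontrivially on the same summand $V'$, then $v\wedge F_{\theta_i}v\wedge F_{\theta_h}v\ne0$, contrary to (\ref{eq:top}). Otherwise choose summands $V'$ and $V''$ on which $\g_i$ and $\g_h$, respectively, act nontrivially. Then $\g_hV'=0$ and $\g_iV''=0$. Let $\psi'$ and $\psi''$ be the corresponding components of $\psi$. There are $A\in\g_i$ and $B\in\g_h$ with $A\psi'\notin\C\psi'$ and $B\psi''\ne0$. The component of $\psi\wedge A\psi\wedge B\psi$ in $\Lambda^2V'\otimes V''$ is $(\psi'\wedge A\psi')\otimes B\psi''\neq0$. This contradicts $A\wedge B\in I$.
\end{proof}

We return to the Killing section $\ph$.

\begin{thm}\label{t:alg}
There is a constant $c>0$ such that $P=c\,\rho$ on $V_\ph$. Furthermore, $\mu^2$ is real.
\end{thm}

\begin{proof}
By Proposition~\ref{p:int} and Lemma~\ref{l:basic}, we can apply Proposition~\ref{p:alg} to $s=b$ and $\psi=\ph(p)$ for any $p\in\mathcal P$. Hence
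\[
\sum_k\rho(\omega_k)\wedge P(\omega_k)=0\qquad\text{in }\Lambda^2\g_0 .
\]
The elements $\rho(\omega_k)$ are linearly independent. Cartan's lemma gives $P=\rho\circ S$ for an endomorphism $S$ of $\so(n)$. By (\ref{eq:equiv}) and the injectivity of $\rho$, the map $S$ commutes with the adjoint action. For $n\ne4$ it is therefore a real multiple $c$ of the identity.

For $n=4$, the splitting into self-dual and anti-self-dual forms gives $S=c+c'*$, where $*$ is the Hodge operator. We have $[[\pi(X),\pi(Y)],\pi(Z)]=\pi(S(X\wedge Y)Z)$. By the Jacobi identity and the injectivity of $\pi$, the cyclic sum of $S(X\wedge Y)Z$ vanishes. On $(e_1,e_2,e_3)$ this sum equals $3c'e_4$. Thus $c'=0$.

For orthonormal $X,Y$, Equation (\ref{eq:equiv}) yields
\[
c\,\tr\big(\rho(X\wedge Y)^2\big)=\tr\big([\pi(X),\pi(Y)]\,\rho(X\wedge Y)\big)
=\tr\big(\pi(X)\,[\pi(Y),\rho(X\wedge Y)]\big)=\tr\big(\pi(X)^2\big).
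\]
The square of a nonzero skew-Hermitian map has negative trace, so $c>0$.

The first identity of Proposition~\ref{p:int} now says that $\rho((R+c\mu^2)\omega)\ph\in\C\ph$ for all $\omega\in\so(n,\C)$. Suppose that $\mu^2$ is not real. Then $R+c\mu^2$ is invertible, since $R$ is real and symmetric. So $\so(n,\C)$ preserves each line $\C\ph(p)$ and, being semisimple, annihilates it. Hence $\rho=0$ on $V_\ph$, which contradicts Lemma~\ref{l:basic}.
\end{proof}

\section{Killing sections and cones}\label{s:cone}

For $\kappa=\pm1$, let $\bar M=\R_+\times M$ carry the metric $\bar g=\kappa\,dr^2+r^2g$. We identify $T\bar M$ with the pull-back of $\R e_0\oplus TM$ by $e_0\mapsto\partial_r$ and $X\mapsto X/r$. Sections that do not depend on $r$ are then parallel in the radial direction. In the directions of $M$, the Levi-Civita connection is
\begin{equation}\label{eq:cone}
\bar\nabla_X=\nabla_X+\Theta(X),\qquad \Theta(X)e_0=X,\quad \Theta(X)Y=-\kappa\la X,Y\ra e_0 .
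\end{equation}
The Lie algebra $\mathfrak s_\kappa:=\so(n)\oplus\Theta(\R^n)$ is $\so(n+1)$ for $\kappa=1$ and $\so(n,1)$ for $\kappa=-1$. Its brackets are
\begin{equation}\label{eq:br}
[\omega,\Theta(X)]=\Theta(\omega X),\qquad [\Theta(X),\Theta(Y)]=\kappa\,X\wedge Y .
\end{equation}

\subsection{Examples}\label{s:ex}

A unitary representation $(V,\rho)$ of $\Spin(n+1)$ gives a Killing datum with $\pi(X)=\rho(e_0\wedge X)$. Complexification turns $V$ into a representation of $\mathfrak s_\kappa$ in which $\Theta(X)$ acts as $-\mu\pi(X)$, where $\mu^2=\kappa$. By (\ref{eq:cone}), a nonzero parallel section over $\bar M$ restricts to a Killing section on $M$ with $a=0$. It is essential if $V$ has no trivial summand, because $\Theta(\R^n)$ generates $\mathfrak s_\kappa$.

\begin{ex}\label{ex1}
With the usual normalisations, $M$ is Sasakian, a strictly nearly K\"ahler $6$-manifold or a nearly parallel $\mathrm G_2$-manifold if and only if the holonomy of its Riemannian cone is contained in $\mathrm U(\frac{n+1}2)$, $\mathrm G_2$ or $\Spin(7)$, respectively \cite{Baer}. The parallel form of degree $2$, $3$ or $4$ on the cone gives an essential Killing section with real $\mu$. On the round sphere one can use any nonzero parallel vector field of the flat cone.
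\end{ex}

\begin{ex}\label{ex2}
Consider a product of two cones,
\begin{equation}\label{eq:prod}
\bar g=(\kappa\,dr_1^2+r_1^2g_1)+(dr_2^2+r_2^2g_2).
\end{equation}
Substitute $(r_1,r_2)=r(\cos t,\sin t)$ if $\kappa=1$, and $(r_1,r_2)=r(\cosh t,\sinh t)$ if $\kappa=-1$. This exhibits $\bar g$ as the cone over the doubly warped product
\[
dt^2+\cos^2t\,g_1+\sin^2t\,g_2\qquad\text{or}\qquad dt^2+\cosh^2t\,g_1+\sinh^2t\,g_2 .
\]
The trace-free part of the projection onto one factor is parallel and gives an essential Killing section.
\end{ex}

\begin{ex}\label{ex3}
For $g=dt^2+e^{2t}g_1$ we have $\nabla_X\partial_t=X-dt(X)\partial_t$. By (\ref{eq:cone}) with $\kappa=-1$, the null vector field $e^t(e_0-\partial_t)$ is parallel on the Lorentzian cone. It gives an essential Killing section with imaginary $\mu$.
\end{ex}

\subsection{Classification}

\begin{proof}[Proof of Theorem B]
The commutation relation and the reality of $\mu^2$ are Theorem~\ref{t:alg}. By (\ref{eq:equiv}) and (\ref{eq:br}), the rule $e_0\wedge X\mapsto c^{-1/2}\pi(X)$ extends $\rho$ to a representation of $\so(n+1)$ on $V_\ph$, and hence to one of $\Spin(n+1)$.

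Multiplying $g$ by a constant $k^2$ divides $\mu$ by $k$, so we can arrange $\kappa=c\mu^2=\pm1$. Then $\omega\mapsto\rho(\omega)$, $\Theta(X)\mapsto-\mu\pi(X)$ is a representation of $\mathfrak s_\kappa$ on $V_\ph$. Extend $\ph$ independently of $r$ to a section of the associated bundle over $\bar M$. By (\ref{eq:cone}), Equation (\ref{eq:ks}) becomes $\bar\nabla\ph=a\otimes\ph$.
\end{proof}

Once Theorem B is known, the passage to the geometry of $M$ follows the arguments of \cite{Gallot,Baer,ACGL}.

\begin{proof}[Proof of Theorem C]
The converse statement was shown in Section~\ref{s:ex}. Let $\ph$ be an essential Killing section and normalise $g$ as in Theorem B. The holonomy algebra $\mathfrak h\subset\mathfrak s_\kappa$ of the cone preserves a line $\C\ph(p)$. By Lemma~\ref{l:basic}, the vector $\ph(p)$ has a nonzero component in a nontrivial irreducible $\mathfrak s_\kappa$-module. Hence $\mathfrak h\ne\mathfrak s_\kappa$. Note that $\bar M$ is simply connected.

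Assume first that $T\bar M=E_1\oplus E_2$ is a parallel orthogonal splitting into nonzero non-degenerate subbundles, numbered so that $E_2$ is positive definite. Then $\bar M$ is locally a product \cite{Wu}. The vector field $\zeta=r\partial_r$ satisfies $\bar\nabla\zeta=\mathrm{Id}$. So its component $\zeta_i$ in $E_i$ is a vector field on the $i$-th factor whose covariant derivative is the identity of that factor. In particular, both $\zeta_i$ are nonzero over a dense open subset of $M$. They are non-null there, since $\zeta_2$ is spacelike and, for $\kappa=-1$, the field $\zeta_1=\zeta-\zeta_2$ is timelike. Each factor is thus locally a cone with radial coordinate $r_i=|\bar g(\zeta_i,\zeta_i)|^{1/2}$. This gives (\ref{eq:prod}) with $\kappa r^2=\kappa r_1^2+r_2^2$, and $g$ is locally one of the metrics of Example~\ref{ex2}. If $\kappa=1$ and $M$ is complete, a reducible cone is flat by Gallot's theorem \cite{Gallot}, and $M$ is the round sphere.

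Now assume that there is no such splitting and that $\kappa=1$. Then the cone is irreducible. Since $\overline{\mathrm{Ric}}(\partial_r)=0$, it is not Einstein with nonzero constant. This excludes irreducible locally symmetric spaces and the holonomy $\mathrm{Sp}(m)\mathrm{Sp}(1)$, $m\ge2$. By the theorem of Berger and Simons \cite[Chap.~10]{Besse}, the holonomy group, which is not $\SO(n+1)$, is contained in $\mathrm U(\frac{n+1}{2})$, $\mathrm G_2$ or $\Spin(7)$. We are in Example~\ref{ex1}.

Finally, assume that there is no such splitting and that $\kappa=-1$. No proper subalgebra of $\so(n,1)$ acts irreducibly on $\R^{n,1}$ \cite{DO}. So $\mathfrak h$ preserves a degenerate subspace $E$, and hence the null line $E\cap E^\perp$. The corresponding parallel line field is spanned by $e_0+\xi$ for a unit vector field $\xi$ on $M$. By (\ref{eq:cone}),
\[
\bar\nabla_X(e_0+\xi)=g(X,\xi)e_0+X+\nabla_X\xi .
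\]
This must be a multiple of $e_0+\xi$, so $\nabla_X\xi=-X+g(X,\xi)\xi$. Locally, $\xi=-\operatorname{grad}t$ for a distance function $t$ with Hessian $g-dt^2$. Therefore $g=dt^2+e^{2t}g_1$.
\end{proof}

\section{Killing spinors of higher spin}\label{s:hs}

By Theorem B, the existence problem for (\ref{eq:hs}) is reduced to a branching problem.

\begin{proof}[Proof of Theorem A]
Suppose that $\ph\not\equiv0$ solves (\ref{eq:hs}) with $\mu\ne0$. It is a Killing section for the datum $(W_j,\rho,p_j)$.

The space $W_j$ has no nonzero proper subspace invariant under $\rho$ and $p_j$. This is clear for odd $n$. For even $n$, a lift of $-\mathrm{Id}\in\SO(n)$ to $\Spin(n)$ acts by a scalar on each of the two inequivalent irreducible summands, and it anticommutes with $p_j(X)$. Hence $p_j(X)$ maps each summand into the other. Since $p_j$ is nonzero and skew-Hermitian, neither summand is invariant.

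Thus $V_\ph=W_j$ and $\ph$ is essential. By Theorem B, $W_j$ is the restriction of an irreducible representation of $\Spin(n+1)$. Let $(\lambda_1,\lambda_2,\dots)$ be its highest weight and put $m=[n/2]\ge2$. By Proposition~A.2, the restriction contains the representations with highest weights
\[
(\lambda_1,\lambda_2,\dots,\lambda_m)\qquad\text{and}\qquad(\lambda_2,\lambda_2,\dots,\lambda_m),
\]
which differ at most in the first entry. Both must be of the form $(j+\frac12,\frac12,\dots,\pm\frac12)$. The first gives $\lambda_2=\frac12$ and the second gives $\lambda_2=j+\frac12$. This contradicts $j\ge1$.
\end{proof}

The same argument shows which irreducible bundles do admit a Killing equation with solutions.

\begin{thm}\label{t:irr}
Let $V$ be an irreducible complex representation of $\Spin(n)$, $n\ge3$, and let $\pi\colon\R^n\to\mathrm{End}(V)$ be a nonzero equivariant linear map. The following are equivalent.
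\begin{enumerate}
\item For some $\mu\ne0$, the equation $\nabla_X\ph=\mu\pi(X)\ph$ has a nonzero solution on some Riemannian spin manifold of dimension $n$.
\item The dimension $n$ is odd and the highest weight of $V$ is $(k,\dots,k)$ for some $k\ge\frac12$.
\end{enumerate}
\end{thm}

\begin{proof}
If $n$ were even, a lift of $-\mathrm{Id}$ would act by a scalar and anticommute with $\pi(X)$, forcing $\pi=0$. So $n$ is odd. The weights of $\C^n$ are simple, so $\C^n\otimes V$ is multiplicity-free and $\pi$ is unique up to a factor. In particular, its adjoint is a multiple of $\pi$. After changing $\pi$ and $\mu$ by a phase, we may assume that $\pi$ is skew-Hermitian.

If a solution exists, then $V$ extends to $\Spin(n+1)$ by Theorem B. By Proposition~A.2, a representation of $\Spin(n+1)$ remains irreducible under $\Spin(n)$ exactly when its highest weight is $(k,\dots,k,\pm k)$, and the restriction then has highest weight $(k,\dots,k)$. We have $k\neq0$ because $\pi\neq0$. Conversely, for such a representation $X\mapsto\rho(e_0\wedge X)$ is a nonzero multiple of $\pi$, and Section~\ref{s:ex} gives solutions on the round sphere.
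\end{proof}

For $n=3$ a highest weight has only one entry, so the second condition always holds. This explains why the examples of \cite{HIO} exist in that dimension.

\begin{rem}\label{r:sign}
The proof of Theorem A allows any one-form $a$ in (\ref{eq:ks}) and is local. Hence the theorem also holds on $\Spin^c$ manifolds.

It holds for pseudo-Riemannian metrics as well. Regard $\R^{p,q}$ as a real form of $\C^n$ and extend $\rho$ and $\pi$ complex-linearly. In Proposition~\ref{p:int}, replace $\sum_k\omega_k\otimes\omega_k$ by the corresponding sum over dual bases of $\so(p,q)$. This is the same element of $\so(n,\C)\otimes\so(n,\C)$, and the curvature operator is still symmetric. The complex Lie algebra $\g$ and the bivector $b$ are unchanged. So Section~\ref{s:alg} again gives $P=c\rho$ on $V_\ph$ with $c>0$, which is all that Theorem A needs. Definiteness of the metric was used in that section only to show that $\mu^2$ is real.
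\end{rem}

\section*{Appendix: Two results from representation theory}

Let $\g=\bigoplus_i\g_i$ be a complex semisimple Lie algebra, decomposed into simple ideals. Fix a Cartan subalgebra and a system of positive roots. Let $\theta_i$ be the highest root of $\g_i$, and for a positive root $\beta$ let $F_\beta$ be a root vector for $-\beta$. Kostant \cite{Kostant} showed that the irreducible summands of the kernel of the bracket correspond to the two-dimensional abelian ideals of a Borel subalgebra. Written out for the negative Borel subalgebra, his result is the following.

\begin{propK}
The kernel $\mathcal K$ of the bracket $\Lambda^2\g\to\g$ is the direct sum of the following pairwise non-isomorphic irreducible modules:
\begin{enumerate}
\item the modules $\g_i\wedge\g_h$ for $i<h$;
\item for each $\g_i$ of rank at least two and each simple root $\alpha$ with $\la\theta_i,\alpha\ra\ne0$, the module with lowest weight vector $F_{\theta_i}\wedge F_{\theta_i-\alpha}$.
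\end{enumerate}
\end{propK}

The roots $\alpha$ can be read off the extended Dynkin diagram. In type $A_l$ with $l\ge2$ they are the end nodes $\alpha_1$ and $\alpha_l$, and the two modules are dual to each other. In every other type there is exactly one such root, and its coefficient in $\theta_i$ is $2$.

The second result is the classical branching rule, see \cite[Sec.~8.1]{GW}.

\begin{propBr}
The irreducible representation of $\Spin(n+1)$ with highest weight $\lambda$ restricts to the direct sum, with multiplicity one, of the irreducible representations of $\Spin(n)$ whose highest weights $\nu$ satisfy $\nu_i-\lambda_i\in\mathbb Z$ and
\begin{align*}
&\lambda_1\ge\nu_1\ge\lambda_2\ge\dots\ge\lambda_m\ge\nu_m\ge|\lambda_{m+1}| &&\text{if }n=2m+1,\\
&\lambda_1\ge\nu_1\ge\lambda_2\ge\dots\ge\lambda_m\ge|\nu_m| &&\text{if }n=2m.
\end{align*}
\end{propBr}

\begin{thebibliography}{99}
\small

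\bibitem{ACGL} D.~V.~Alekseevsky, V.~Cort\'es, A.~S.~Galaev and T.~Leistner, \emph{Cones over pseudo-Riemannian manifolds and their holonomy}, J. Reine Angew. Math. \textbf{635} (2009), 23--69.

\bibitem{Baer} C.~B\"ar, \emph{Real Killing spinors and holonomy}, Comm. Math. Phys. \textbf{154} (1993), 509--521.

\bibitem{Baum} H.~Baum, \emph{Complete Riemannian manifolds with imaginary Killing spinors}, Ann. Global Anal. Geom. \textbf{7} (1989), 205--226.

\bibitem{Besse} A.~L.~Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{DO} A.~J.~Di Scala and C.~Olmos, \emph{The geometry of homogeneous submanifolds of hyperbolic space}, Math. Z. \textbf{237} (2001), 199--209.

\bibitem{Gallot} S.~Gallot, \emph{\'Equations diff\'erentielles caract\'eristiques de la sph\`ere}, Ann. Sci. \'Ecole Norm. Sup. \textbf{12} (1979), 235--267.

\bibitem{GHK} N.~Ginoux, G.~Habib and I.~Kath, \emph{Skew Killing spinors in four dimensions}, Ann. Global Anal. Geom. \textbf{59} (2021), 501--535.

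\bibitem{GW} R.~Goodman and N.~R.~Wallach, \emph{Symmetry, representations, and invariants}, Graduate Texts in Mathematics 255, Springer, 2009.

\bibitem{HIO} Y.~Homma, N.~Imada and S.~Ohno, \emph{Higher spin Killing spinors on 3-dimensional manifolds}, arXiv:2603.21099 (2026).

\bibitem{Kostant} B.~Kostant, \emph{Eigenvalues of a Laplacian and commutative Lie subalgebras}, Topology \textbf{3}, Suppl.~2 (1965), 147--159.

\bibitem{Mor} A.~Moroianu, \emph{Parallel and Killing spinors on $\Spin^c$ manifolds}, Comm. Math. Phys. \textbf{187} (1997), 417--427.

\bibitem{Semm} U.~Semmelmann, \emph{Conformal Killing forms on Riemannian manifolds}, Math. Z. \textbf{245} (2003), 503--527.

\bibitem{SZ} P.~Somberg and P.~Zima, \emph{Killing spinor-valued forms and the cone construction}, Arch. Math. (Brno) \textbf{52} (2016), 341--355.

\bibitem{Wu} H.~Wu, \emph{On the de Rham decomposition theorem}, Illinois J. Math. \textbf{8} (1964), 291--311.

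\end{thebibliography}

\end{document}
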